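\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of $L^2$-stability for Gabor phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a Gabor transform $\G f$, up to a constant phase, from its modulus on a finite union of unit squares. Grohs and Rathmair stated a H\"older stability theorem for this problem, in which the data are compared in $L^2$ and the constant is governed by the connectivity of a graph. We give a short proof of their theorem, with a smaller dependence on the covering. The analytic part is one application of Hadamard's three lines theorem, made to a primitive of the difference of the squared moduli. It replaces all the estimates of high order derivatives in the original argument, one of which is incorrect. A sampling result follows in a few lines.
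\end{abstract}

\maketitle

\section{Introduction}
In a phase retrieval problem one observes the modulus of a linear transform of a signal and wants to know the signal. For the Fourier transform this is hopeless without further information, whereas a redundant transform may determine the signal up to a unimodular factor. Since measurements are never exact, one then needs to know how errors in the modulus affect the reconstruction. The survey \cite{GKR} describes the mathematical background and the applications.

\subsection{Problem formulation and related results}
\begin{defn}
For $f\in L^2(\R)$, the \emph{Gabor transform} and the \emph{spectrogram} are
\[
 \G f(x,y)=\int_\R f(t)e^{-\pi(t-x)^2}e^{-2\pi\mi ty}\,dt,\qquad \Sp f=|\G f|^2 .
\]
\end{defn}
Given $\Omega\subseteq\R^2$, we want to bound $\min_{\tau\in\T}\|\G g-\tau\G f\|_{L^2(\Omega)}$ in terms of the values of $\Sp f-\Sp g$ on $\Omega$. Uniform stability fails in infinite dimensions \cite{CCD}. For the Gabor transform, the relative sign of two distant components of $f$ is almost invisible in $\Sp f$ \cite{AG}.

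Grohs and Rathmair \cite{GR19,GR22} proved that a Cheeger constant of $|\G f|$ controls stability when the data are compared in a weighted Sobolev norm. In \cite{GR} they passed to the $L^2$ norm, by treating a unit square first and then joining squares with the graph method of Cheng, Daubechies, Dym and Lu \cite{CDDL}.

Among later contributions, the closest to ours is the algorithm of Jaming and Rathmair \cite{JR}, which reads off relative phases from the entire extension of the spectrogram. Its error analysis uses data on a region that grows with the required accuracy. Lipschitz stability in $L^2$ on the whole plane has been obtained at special signals such as the Gaussian \cite{BDPRT}, with a shorter proof for a restricted class of competitors in \cite{BR}. The Cheeger bounds of \cite{FG} give stability for real scalars and a necessary condition for complex scalars.

\subsection{This paper}
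Our purpose is to prove the main theorem of \cite{GR}, which is Theorem~\ref{thm:B} below, together with its base case, Theorem~\ref{thm:A}. No result of \cite{GR} is used. Throughout,
\[
 K:=\|\Sp f\|_{L^\infty(\R^2)}+\|\Sp g\|_{L^\infty(\R^2)}.
\]

\subsubsection{A single square}
\begin{thmlet}\label{thm:A}
For every unit square $Q\subseteq\R^2$ and all $f,g\in L^2(\R)$,
\begin{equation}\label{eq:A}
 \|\G f\|_{L^\infty(Q)}\cdot\min_{\tau\in\T}\|\G g-\tau\G f\|_{L^\infty(Q)}
 \lesssim K^{1/2}\,\|\Sp f-\Sp g\|_{L^1(Q)}^{1/2}.
\end{equation}
In particular, if $f\neq0$,
\begin{equation}\label{eq:A2}
 \min_{\tau\in\T}\|\G g-\tau\G f\|_{L^2(Q)}
 \lesssim\left(\frac{K}{\|\Sp f\|_{L^1(Q)}}\right)^{1/2}\|\Sp f-\Sp g\|_{L^2(Q)}^{1/2}.
\end{equation}
\end{thmlet}
Inequality \eqref{eq:A2} is the theorem of \cite[Section 1.2.1]{GR}. As in that paper, we pass to entire functions $F,G$ and extend $|F|^2-|G|^2$ to the kernel $F(z)\overline{F(\zeta)}-G(z)\overline{G(\zeta)}$. In \cite{GR} the kernel is expanded in a Taylor series and every coefficient is estimated. We integrate once in each variable instead. The primitive is \emph{uniformly} small on the square, so the three lines theorem applies to it, and Cauchy's estimate then bounds the whole kernel. This also avoids an incorrect step in \cite{GR}, which is discussed in Appendix~\ref{app}.

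Convexity theorems of Hadamard type, combined with the cosine (or Joukowski) map, are a classical tool for analytic continuation from an interval; see \cite{Tre} and also \cite{DT}. The idea of bounding the extended spectrogram by interpolation between a small bound and a growth bound should be credited to \cite{JR}, where, as we recall it, the three lines theorem is used as well. Fixing the phase at a point where the signal is large is also a common device; compare \cite{GL}. Our contribution is to combine these ideas through the primitive, so that integral data on $Q$ alone suffice.

\subsubsection{Unions of squares}
\begin{defn}\label{def:graph}
Let $0\ne f\in L^2(\R)$ and let $\Q$ be a finite family of unit squares. We regard the squares $u,v\in\Q$ as the vertices of a graph with weights
\[
 w(v)=\|\Sp f\|_{L^1(v)},\qquad \sigma(u,v)=\|\Sp f\|_{L^1(u\cap v)}^2 .
\]
Its \emph{algebraic connectivity} $\lambda$ is the largest number such that
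\begin{equation}\label{eq:gap}
 \lambda\sum_v w(v)|\xi_v|^2\le\frac12\sum_{u,v}\sigma(u,v)|\xi_u-\xi_v|^2
\end{equation}
for all $\xi\in\C^\Q$ with $\sum_v w(v)\xi_v=0$. Its \emph{Cheeger constant} $h$ and \emph{maximal normalized degree} $\delta_0$ are
\[
 h=\min_{\emptyset\ne S\subsetneq\Q}\frac{\sum_{u\in S,\,v\notin S}\sigma(u,v)}{\min\{w(S),w(\Q\setminus S)\}},
 \qquad \delta_0=\max_u\frac{\sum_v\sigma(u,v)}{w(u)},
\]
where $w(S)=\sum_{v\in S}w(v)$. Finally, we put
\[
 \Omega=\bigcup_{v}v,\qquad \nu=|\Q|,\qquad M=\sum_v w(v)^{-2},\qquad
 L=\Big\|\sum_v\mathbf 1_v\Big\|_{L^\infty(\R^2)}.
\]
\end{defn}
All $w(v)$ are positive, because $\G f$ is real analytic and not identically zero. For a single square $\lambda=h=\infty$. For a disconnected graph $\lambda=h=0$, and the next theorem asserts nothing.

\begin{thmlet}\label{thm:B}
In the setting of Definition~\ref{def:graph}, every $g\in L^2(\R)$ satisfies
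\begin{equation}\label{eq:B}
 \min_{\tau\in\T}\|\G g-\tau\G f\|_{L^2(\Omega)}\lesssim A^{1/2}\,\|\Sp f-\Sp g\|_{L^2(\Omega)}^{1/2},
\end{equation}
where
\[
 A=KM^{1/2}L^{1/2}+\lambda^{-1}K\nu^{1/2}L^{3/2}.
\]
The same holds with $\lambda^{-1}$ replaced by $h^{-2}\delta_0$.
\end{thmlet}
Theorems 2.13 and 2.15 of \cite{GR} are these two statements with $A$ replaced by
\[
 KM^{1/2}L^{1/2}+\lambda^{-1}K\nu^{3/2}L^{1/2}+\vol(\Omega)^{1/2}.
\]
Since $L\le\nu$, both follow from Theorem~\ref{thm:B}. The graph is the one from \cite{GR}, and the use of \eqref{eq:gap} to align local phases comes from \cite{CDDL}. We keep the phases on the unit circle throughout. This makes the relaxation to complex multiples in those papers unnecessary, and it removes the volume term.

\subsubsection{Sampling}
For a finite set $\Lambda$ with positive weights $(\omega_p)_{p\in\Lambda}$, write $\|U\|_{\ell^2_\omega(\Lambda)}^2=\sum_p\omega_p|U(p)|^2$.
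\begin{thmlet}\label{thm:C}
Suppose in addition that $\Omega$ is a square of side $s$. Let $\varepsilon\in(0,1/2)$, $\kappa\ge1$ and $\ell=\ln(s\kappa/\varepsilon)$. There is a set $\Lambda\subseteq\Omega$ with $|\Lambda|\lesssim\ell(s^2+\ell)$, carrying positive weights of sum $s^2$, such that
\[
 \min_{\tau\in\T}\|\G g-\tau\G f\|_{L^2(\Omega)}\lesssim A^{1/2}\Big(\|\Sp f-\Sp g\|_{\ell^2_\omega(\Lambda)}^{1/2}+\varepsilon\Big)
\]
whenever $K\le\kappa$.
\end{thmlet}
For fixed $\Omega$ and $\varepsilon\to0$ this matches the number of samples in the application \cite[Theorem 3.4]{GR}. We do not obtain the dependence on $s$ stated there, which the proof in \cite{GR} does not give either; see Remark~\ref{rem:count}.

\subsection{Notation}
We identify $(x,y)\in\R^2$ with $z=x+\mi y$ and denote the unit circle by $\T$. We write $Q_0=[-1/2,1/2]^2\subseteq\R^2$, $B_r=\{z\in\C:|z|\le r\}$ and $D_r=B_r\times B_r\subseteq\C^2$. The supremum norm on a set $E$ is $\|\cdot\|_E$. Squares may have any orientation. All constants implicit in $\lesssim$ are absolute.

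\section{Fully continuous measurements}

\subsection{Prerequisites}
The Fock space $\F^\infty$ consists of the entire functions with
\[
 \|F\|_{\F^\infty}:=\sup_{z\in\C}|F(z)|e^{-\pi|z|^2/2}<\infty .
\]
The Bargmann transform $\mathfrak Bf(z)=\int_\R f(t)e^{2\pi tz-\pi t^2-\pi z^2/2}\,dt$ is entire, and comparison of the exponents gives $\G f(z)=\mathfrak Bf(\bar z)e^{-\pi\mi xy-\pi|z|^2/2}$.

Every square is the image of a centered square with sides parallel to the axes under a rigid motion $\rho(z)=z_0+\overline{\gamma z}$, where $\gamma\in\T$. Since $|\rho(z)|^2=|z_0|^2+|z|^2+2\operatorname{Re}(\gamma z_0z)$, the entire function $F(z)=\mathfrak Bf(\bar z_0+\gamma z)e^{-\pi\gamma z_0z-\pi|z_0|^2/2}$ satisfies
\begin{equation}\label{eq:fock}
 \G f(\rho(z))=\mu(z)\,e^{-\pi|z|^2/2}F(z),\qquad \|F\|_{\F^\infty}^2=\|\Sp f\|_{L^\infty(\R^2)},
\end{equation}
where $\mu$ is unimodular and independent of $f$.

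We use two classical inequalities.

\emph{The three lines theorem} \cite[Theorem 12.8]{Rud}. If $\varphi$ is entire and bounded on the strip $0\le\operatorname{Im}\zeta\le T$, where $T>1$, then
\[
 |\varphi(\mi)|\le\|\varphi\|_{\R}^{1-1/T}\,\|\varphi\|_{\R+\mi T}^{1/T}.
\]

\emph{Cheeger's inequality for graphs} \cite[Theorem A.1]{CDDL}. The quantities in Definition~\ref{def:graph} satisfy $\lambda\ge h^2/(2\delta_0)$. This is needed only for the last sentence of Theorem~\ref{thm:B}.

\subsection{Basic case}
We first prove Theorem~\ref{thm:A} in terms of entire functions.
\begin{thm}\label{thm:fock}
Let $r>0$ and $R=(4r+5)^2$. For all $F,G\in\F^\infty$,
\[
 \|F\|_{B_r}\cdot\min_{\tau\in\T}\|G-\tau F\|_{B_r}
 \le 2Re^{\pi R^2}\big(\|F\|_{\F^\infty}^2+\|G\|_{\F^\infty}^2\big)^{1/2}\,
 \big\||F|^2-|G|^2\big\|_{L^1(Q_0)}^{1/2}.
\]
\end{thm}
The proof rests on two lemmas. The first carries smallness from the real square into $\C^2$.

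\begin{lem}\label{lem:prop}
With $r$ and $R$ as above, every entire function $\Phi$ on $\C^2$ satisfies
\[
 \|\Phi\|_{D_r}^2\le R^2\,\|\Phi\|_{L^1(Q_0)}\,\|\Phi\|_{D_R}.
\]
\end{lem}
\begin{proof}
The primitive $\Psi(x,y)=\int_0^x\int_0^y\Phi$, taken along straight segments, is entire. It satisfies
\[
 \partial_x\partial_y\Psi=\Phi,\qquad \|\Psi\|_{Q_0}\le\|\Phi\|_{L^1(Q_0)},\qquad \|\Psi\|_{D_R}\le R^2\|\Phi\|_{D_R}.
\]
Fix $p\in D_{r+1}$ and write $p_j=\frac12\cos(a_j+\mi b_j)$ with real $a_j,b_j$, for $j=1,2$. Then $\sinh|b_j|\le2|p_j|\le2r+2$, and hence $e^{|b_j|}\le4r+5$. The curve
\[
 \Gamma(\zeta)=\tfrac12\big(\cos(a_1+\zeta b_1),\,\cos(a_2+\zeta b_2)\big)
\]
maps $\mi$ to $p$ and the real line into $Q_0$. Since $|\cos z|\le e^{|\operatorname{Im}z|}$, it maps the strip $0\le\operatorname{Im}\zeta\le2$ into $D_R$. The three lines theorem for $\Psi\circ\Gamma$, with $T=2$, gives
\[
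 |\Psi(p)|^2\le\|\Psi\|_{Q_0}\|\Psi\|_{D_R}\le R^2\,\|\Phi\|_{L^1(Q_0)}\|\Phi\|_{D_R}.
\]
Finally, $\|\Phi\|_{D_r}\le\|\Psi\|_{D_{r+1}}$ by Cauchy's estimate on bidisks of radius $1$.
\end{proof}

The second lemma recovers the phase from the kernel.
\begin{lem}\label{lem:phase}
Let $F,G$ be continuous on $B_r$, and suppose that
\[
 \big|F(z)\overline{F(\zeta)}-G(z)\overline{G(\zeta)}\big|\le\delta\qquad\text{for all }z,\zeta\in B_r.
\]
With $a=\max\{\|F\|_{B_r},\|G\|_{B_r}\}$ we have $a\cdot\min_{\tau\in\T}\|G-\tau F\|_{B_r}\le2\delta$.
\end{lem}
\begin{proof}
The statement is unchanged if we swap $F$ and $G$, or multiply either of them by a unimodular constant. So we may assume that $F(\zeta)=a$ and $G(\zeta)=b\in[0,a]$ at some $\zeta\in B_r$. The hypothesis gives $|aF-bG|\le\delta$ on $B_r$, and in particular $a^2-b^2\le\delta$. Therefore
\[
 a|F-G|\le|aF-bG|+(a-b)|G|\le\delta+(a^2-b^2)\le2\delta.\qedhere
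\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
Write $F^*(z)=\overline{F(\bar z)}$ and consider the entire function
\begin{equation}\label{eq:Phi}
 \Phi(x,y)=F(x+\mi y)F^*(x-\mi y)-G(x+\mi y)G^*(x-\mi y),\qquad (x,y)\in\C^2 .
\end{equation}
On $\R^2$ it equals $|F|^2-|G|^2$. From $|x+\mi y|^2+|x-\mi y|^2=2|x|^2+2|y|^2$ we get
\begin{equation}\label{eq:growth}
 \|\Phi\|_{D_t}\le e^{2\pi t^2}\big(\|F\|_{\F^\infty}^2+\|G\|_{\F^\infty}^2\big),\qquad t>0.
\end{equation}
For $z,\zeta\in B_r$,
\[
 \big|F(z)\overline{F(\zeta)}-G(z)\overline{G(\zeta)}\big|
 =\Big|\Phi\Big(\frac{z+\bar\zeta}{2},\frac{z-\bar\zeta}{2\mi}\Big)\Big|\le\|\Phi\|_{D_r}.
\]
Apply Lemma~\ref{lem:phase} with $\delta=\|\Phi\|_{D_r}$, and bound $\delta$ by Lemma~\ref{lem:prop} and \eqref{eq:growth} with $t=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $\rho$ with $\rho(Q_0)=Q$, and let $F,G$ correspond to $f,g$ as in \eqref{eq:fock}. On $Q_0\subseteq B_1$ the factor $e^{-\pi|z|^2/2}$ lies between $e^{-\pi/4}$ and $1$. Thus Theorem~\ref{thm:fock} with $r=1$ gives \eqref{eq:A}. Inequality \eqref{eq:A2} follows because $\|\cdot\|_{L^1(Q)}\le\|\cdot\|_{L^2(Q)}\le\|\cdot\|_{L^\infty(Q)}$ and $\|\Sp f\|_{L^1(Q)}^{1/2}=\|\G f\|_{L^2(Q)}$.
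\end{proof}

\begin{rem}
Let $0<\theta<1$. Taking $T=1/(1-\theta)$ and $R=(4r+5)^T$ in the same proof gives \eqref{eq:A} with right hand side $C_\theta K^{1-\theta}\|\Sp f-\Sp g\|_{L^1(Q)}^{\theta}$.
\end{rem}

\subsection{General case}
We keep the notation of Definition~\ref{def:graph} and assume $\lambda>0$. It remains to replace the phases of the individual squares by a single one.

\begin{lem}\label{lem:glue}
Let $\tau_v\in\T$ for $v\in\Q$, and put $e_v=\|\G g-\tau_v\G f\|_{L^2(v)}$. Then
\[
 \min_{\tau\in\T}\|\G g-\tau\G f\|_{L^2(\Omega)}^2\le2\sum_ve_v^2+\frac{8L}{\lambda}\sum_vw(v)e_v^2 .
\]
\end{lem}
\begin{proof}
Let $s_{uv}=\|\Sp f\|_{L^1(u\cap v)}$, so that $\sigma(u,v)=s_{uv}^2$ and $\sum_vs_{uv}\le Lw(u)$. The triangle inequality in $L^2(u\cap v)$ gives $s_{uv}|\tau_u-\tau_v|^2\le2(e_u^2+e_v^2)$. Hence
\[
 \frac12\sum_{u,v}\sigma(u,v)|\tau_u-\tau_v|^2\le\sum_{u,v}s_{uv}(e_u^2+e_v^2)\le2L\sum_vw(v)e_v^2 .
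\]
Put $W=w(\Q)$ and $c=W^{-1}\sum_vw(v)\tau_v$, and choose $\tau\in\T$ with $c=|c|\tau$. Since $|\tau_v|=1$ and $|c|\le1$,
\[
 \sum_vw(v)|\tau_v-\tau|^2=2W(1-|c|)\le2W(1-|c|^2)=2\sum_vw(v)|\tau_v-c|^2 .
\]
By \eqref{eq:gap} with $\xi_v=\tau_v-c$, this is at most $4L\lambda^{-1}\sum_vw(v)e_v^2$. To finish, sum the inequalities
\[
 \|\G g-\tau\G f\|_{L^2(v)}^2\le2e_v^2+2w(v)|\tau_v-\tau|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $d_v=\|\Sp f-\Sp g\|_{L^2(v)}$. By \eqref{eq:A2} we can choose the $\tau_v$ so that $w(v)e_v^2\lesssim Kd_v$. Lemma~\ref{lem:glue} and the Cauchy--Schwarz inequality give
\begin{align*}
 \min_{\tau\in\T}\|\G g-\tau\G f\|_{L^2(\Omega)}^2
 &\lesssim K\sum_v\Big(\frac1{w(v)}+\frac L\lambda\Big)d_v\\
 &\le K\Big(M^{1/2}+\frac{L\nu^{1/2}}{\lambda}\Big)\Big(\sum_vd_v^2\Big)^{1/2}.
\end{align*}
Since $\sum_vd_v^2\le L\|\Sp f-\Sp g\|_{L^2(\Omega)}^2$, this proves \eqref{eq:B}. The version with $h^{-2}\delta_0$ follows from Cheeger's inequality.
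\end{proof}

\section{Discrete measurements}
Following \cite{GR}, we sample at the nodes of product Gauss rules. We need only their standard properties. The $n\times n$ rule on a square has interior nodes and positive weights, and it is exact for polynomials of degree at most $2n-1$ in each of the two coordinates along the sides.

\begin{prop}\label{prop:gauss}
Divide a square $\Omega$ of side $s$ into $m^2$ cells of side $t=s/m$, and let $(\Lambda,\omega)$ be the union of the $n\times n$ Gauss rules of the cells. Then, for all $f,g\in L^2(\R)$,
\[
 \|\Sp f-\Sp g\|_{L^2(\Omega)}\le\|\Sp f-\Sp g\|_{\ell^2_\omega(\Lambda)}+16sKe^{4\pi t^2}2^{-n}.
\]
\end{prop}
\begin{proof}
Let $U=\Sp f-\Sp g$, and parametrize a cell by $[-t/2,t/2]^2$ as in \eqref{eq:fock}. In these coordinates $U=e^{-\pi(x^2+y^2)}\Phi(x,y)$, with $\Phi$ from \eqref{eq:Phi}. By \eqref{eq:growth}, this entire function is bounded by $Ke^{4\pi t^2}$ on $D_t$. Its Taylor coefficient at $x^jy^k$ therefore has modulus at most $Ke^{4\pi t^2}t^{-j-k}$. The sum $P$ of the terms with $j,k<n$ thus satisfies $|U-P|\le\eta:=8Ke^{4\pi t^2}2^{-n}$ on the cell.

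Define $P$ in this way on every cell. The rules integrate $|P|^2$ exactly, and the weights add up to $s^2$. Hence
\[
 \|U\|_{L^2(\Omega)}\le\|P\|_{L^2(\Omega)}+s\eta=\|P\|_{\ell^2_\omega(\Lambda)}+s\eta\le\|U\|_{\ell^2_\omega(\Lambda)}+2s\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
As $s\ge1$, we have $\ell\ge\ln2$. Take $m=\lceil s/\sqrt\ell\,\rceil$ and $n=\lceil27\ell\rceil$. Then $|\Lambda|=m^2n^2\lesssim\ell(s^2+\ell)$ and $t^2\le\ell$, so that
\[
 16sKe^{4\pi t^2}2^{-n}\le\varepsilon^2e^{(6+4\pi)\ell}2^{-27\ell}\le\varepsilon^2 .
\]
Insert Proposition~\ref{prop:gauss} into \eqref{eq:B}.
\end{proof}

\begin{rem}\label{rem:count}
One may take $\kappa=\max\{1,\|f\|_{L^2}^2+\|g\|_{L^2}^2\}$. The count stated in \cite[Theorem 3.4]{GR} is then $|\Lambda|\lesssim\max\{\ln(\kappa/\varepsilon),s\}^2$. Theorem~\ref{thm:C} gives this when $s^2\lesssim\ln(\kappa/\varepsilon)$, and we do not settle it for larger $s$. The proof in \cite{GR} uses $N^2$ nodes and ends with a condition which, for $\|f\|_{L^2}^2+\|g\|_{L^2}^2\ge1$, implies $\ln N\ge2\ln(\sqrt{8\pi}\,s+2)$. It therefore needs $N^2\gtrsim(s^2+\ln(\kappa/\varepsilon))^2$ samples, up to logarithmic factors in the second term. Our count $\ell(s^2+\ell)$ is of order $s^2\ln s$ for fixed $\kappa$ and $\varepsilon$, and has the same form as the count in \cite{JR}.
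\end{rem}

\appendix
\section{An auxiliary example}\label{app}
Nothing above depends on this appendix. It explains why the constant in Theorem~\ref{thm:fock} differs from the one in the intermediate result \cite[Theorem 2.2]{GR}. That result asserts
\begin{multline}\label{eq:radius}
 \|F\|_{L^2(B_r)}\cdot\min_{\tau\in\T}\|G-\tau F\|_{L^2(B_r)}\\
 \le r^2C(r)\big(\|F\|_{\F^\infty}+\|G\|_{\F^\infty}\big)\big\||F|^2-|G|^2\big\|_{L^2(Q_0)}^{1/2}
\end{multline}
for all $r>0$, with $C(r)\lesssim e^{4\pi^2r^2}$. Theorem~\ref{thm:fock} yields \eqref{eq:radius} with $C(r)=2\pi(4r+5)^2e^{\pi(4r+5)^4}$. The two statements are equivalent on bounded ranges of $r$, and a single radius suffices for the main theorem.

The argument in \cite{GR} relies on its Lemma 2.8, whose proof differentiates the Fourier series of a nonperiodic function term by term. That lemma fails for $u(x,y)=x$ and $(k,l)=(1,0)$, where its left hand side is $1/4$ and its right hand side is $0$. The asserted bound on $C(r)$ is itself false for large $r$, and the fourth power in our exponent cannot be lowered.

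\begin{lem}
If \eqref{eq:radius} holds for all polynomials $F,G$, then $C(r)\gtrsim r^{-5/2}e^{\pi r^4/4}$ for $r=(n/\pi)^{1/4}$ and all large integers $n$.
\end{lem}
\begin{proof}
Take $F=1$ and $G=1+tz^n$ with $t=(\pi^n/n!)^{1/2}$, which is at most $1$ for large $n$. Since $(\pi|z|^2)^n/n!\le e^{\pi|z|^2}$, we have $\|G\|_{\F^\infty}\le2$. Moreover $\big||F|^2-|G|^2\big|\le3t$ on $Q_0$. As $1$ and $z^n$ are orthogonal in $L^2(B_r)$, the left hand side of \eqref{eq:radius} equals $\pi tr^{n+2}/\sqrt{n+1}$. By Stirling's formula,
\[
 C(r)\gtrsim n^{-1/2}t^{1/2}r^n=n^{-1/2}\Big(\frac{n^n}{n!}\Big)^{1/4}\gtrsim n^{-5/8}e^{n/4}.\qedhere
\]
\end{proof}

\end{document}
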